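\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thrm}[prp]{Theorem}
\newtheorem{crll}[prp]{Corollary}
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\om}{\Omega^{(1)}}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}

\title{\textbf{Closure and involution for Hamiltonian multiforms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caudrelier and Stoppato proved that a Lagrangian $2$-form and its Hamiltonian multiform satisfy $d\Ham=-2d\Lag$ on shell, and proposed this identity as a route from the closure relation to Hamiltonians in involution. We compute both sides, for forms of any degree, as a sum of multi-time Poisson brackets. We then determine exactly when they vanish for a hierarchy of commuting Hamiltonian evolution equations with $N$ fields in $s$ space dimensions. Such a hierarchy always has a pluri-Lagrangian form with the given symplectic structure, unique up to trivial terms. This form is closed on shell if and only if the Hamiltonians are in involution to order $\min(N,s+2)$, where order $2$ is ordinary involution. The order is optimal for all $N$ and $s$. Thus closure is automatic for one field, equivalent to involution for two fields, and strictly stronger than involution for three or more. The examples include the symplectic structure of vortex filaments and the sine-Gordon hierarchy.
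\end{abstract}

\section{Introduction}

Lobb and Nijhoff \cite{LN} proposed to describe all the flows of an integrable hierarchy by one horizontal $k$-form $\Lag$ on a space of $n>k$ independent variables. A field is required to make the action critical on every $k$-dimensional surface. In the variational bicomplex this gives the \emph{multiform Euler--Lagrange equations} $\delta d\Lag=0$, see \cite{SV,SNC}. A form considered with these equations alone is called \emph{pluri-Lagrangian}. Integrability is meant to be captured by one further condition.

\begin{dfn}\label{multiform}
A pluri-Lagrangian form $\Lag$ is a \emph{Lagrangian multiform} if the \emph{closure relation} $d\Lag=0$ holds on the solutions of $\delta d\Lag=0$.
\end{dfn}

For $k=2$, Caudrelier and Stoppato \cite{CS} associated to $\Lag$ a Hamiltonian multiform $\Ham$, a symplectic multiform $\Omega$ and a multi-time Poisson bracket. Their central result \cite[Theorem 2.5]{CS} is that
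\begin{equation}\label{source}
d\Ham=-2\,d\Lag
\end{equation}
on shell. They expected \eqref{source} to give a general framework for the link between closure and the involution of the Hamiltonians, and left this open.

For $k=1$, closure and involution are equivalent \cite{Su}, and an off-shell identity expressing this was found in \cite{CDS}. For $k=2$ and Lagrangians of certain special forms, Vermeeren \cite[Theorem 4.11]{V} identified the Poisson brackets of the Hamiltonians with the components of $d\Lag$ that contain the space direction. This says nothing about the components along three time directions, which are constant on solutions. In the constructions of $2$-forms from commuting flows, these constants are left undetermined \cite{PV}, or are removed by using the polynomial form or the homogeneity of the model \cite{SNC,Y}. Two questions remain.

\begin{enumerate}
\item Which Hamiltonian quantity is the common value of the two sides of \eqref{source}?
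\item Does involution imply closure in field theory? If it does not, which condition does?
\end{enumerate}

We answer both. The first answer holds for every form $\Lag$. The second concerns local evolutionary hierarchies with $N$ fields and $s\ge1$ space variables. Throughout, coefficients are smooth functions of the jet variables and do not depend explicitly on the independent variables.

\begin{itemize}
\item For forms of any degree and order, we prove the \textbf{bracket formula}
\[
d\Ham=-2\,d\Lag=2\sum_{\mu<\nu}dx^\mu\wedge dx^\nu\wedge\cpb{J_\mu}{J_\nu}
\]
on shell, together with its off-shell version (Theorem \ref{bracket}). Here $J_\mu$ is the Noether current of the $\mu$-th flow.

\item We \textbf{invert the Legendre transform}. Modulo trivial terms, the pluri-Lagrangian $(s+1)$-forms of a hierarchy are in bijection with its symplectic structures (Theorem \ref{inverse}).

\item We define \textbf{involution of order $m$} by a condition on the fluxes of the Hamiltonians. Our main result, Theorem \ref{main}, is that closure is equivalent to involution of order $\min(N,s+2)$.

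\item This order is \textbf{optimal} for all $N$ and $s$. In particular, already in $1+1$ dimensions there are three Hamiltonians in involution that come from no Lagrangian multiform with the given symplectic structure.
\end{itemize}

Several ingredients have precedents. The existence part of Theorem \ref{inverse} extends to any $s$ and $N$ the constructions for $s=1$ in \cite{SV,PV,SNC,VV}. For Lagrangian volume forms, the relation between Lagrangians and presymplectic structures is studied cohomologically in \cite{Dr}. Our obstruction is of the same kind as the obstruction to a homotopy moment map \cite{CFRZ}, and our examples use Wess--Zumino terms, which are a standard source of such obstructions \cite{FS}. To our knowledge, the failure of the implication from involution to closure, and the bound in terms of the number of fields, are new.

Section \ref{general} contains the bracket formula. Section \ref{evolution} treats evolutionary hierarchies and proves the main theorem. Section \ref{WZ} gives the examples that establish optimality. Section \ref{singular} shows that smoothness at constant fields cannot be dropped, and Section \ref{sG} settles a point raised in \cite{CS} about the sine-Gordon hierarchy.

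\section{Hamiltonian multiforms of arbitrary degree}\label{general}

\subsection{Conventions for the variational bicomplex}

We follow \cite{Di,CS}. Let $u=(u^1,\dots,u^N)$ depend on $x^1,\dots,x^n$. The algebra $\A$ consists of the smooth functions of finitely many jet variables $u^\alpha_I$, defined for all real values of these variables. The space $\A^{(p,q)}$ consists of the forms of degree $p$ in the $\delta u^\alpha_I$ and degree $q$ in the $dx^\mu$. The total derivatives $\partial_\mu$ commute with $\delta$, and $d=\sum_\mu dx^\mu\wedge\partial_\mu$.

We use two odd derivations, both zero on functions. The first is $\partial_\mu\lrcorner$, which sends $dx^\nu$ to $\delta_\mu^\nu$ and kills $\delta u_I$. The second is $\iota_\mu$, written $\widetilde\partial_\mu\lrcorner$ in \cite{CS}, which sends $\delta u_I$ to $\partial_\mu u_I$ and kills $dx^\nu$. One checks on generators that
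\begin{equation}\label{cartan}
\iota_\mu\delta+\delta\iota_\mu=\partial_\mu=\partial_\mu\lrcorner\, d+d\,\partial_\mu\lrcorner\,,\qquad
\iota_\mu d+d\iota_\mu=0=\partial_\mu\lrcorner\,\delta+\delta\,\partial_\mu\lrcorner\,.
\end{equation}
The even derivation $\kappa=\sum_\mu dx^\mu\wedge\iota_\mu$ sends $\delta u_I$ to $du_I$ and kills horizontal forms. By \eqref{cartan},
\begin{equation}\label{kappa}
\kappa\delta-\delta\kappa=d\,,\qquad \kappa d=d\kappa\,.
\end{equation}
We need the following standard fact with general coefficients.

\begin{lmm}\label{koszul}
Let $M$ be a real vector space with commuting linear operators $\partial_1,\dots,\partial_p$. The complex $M[z_1,\dots,z_p]\otimes\Lambda(dx^1,\dots,dx^p)$ with differential $\sum_\mu dx^\mu\wedge(\partial_\mu+z_\mu)$ is exact in form degrees less than $p$.
\end{lmm}
\begin{proof}
Take a closed element. Its part of highest degree in $z$ is closed for the Koszul differential $\sum_\mu z_\mu dx^\mu\wedge$, which is exact in form degrees less than $p$. Subtracting the differential of a Koszul primitive lowers the degree in $z$. We repeat this until nothing is left.
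\end{proof}

The lemma applies to forms of vertical degree one, on writing $f\,\delta u_I^\alpha$ as $z^If$ in the $\alpha$-th copy of the space of coefficients.

\subsection{The closure relation as a sum of Poisson brackets}

Let $\Lag\in\A^{(0,k)}$ with $1\le k<n$. Let $\I_\Lag$ be the differential ideal generated by the coefficients of $\delta d\Lag$, and write $\approx$ for equality of coefficients modulo $\I_\Lag$. Since $d\delta\Lag\approx0$, Lemma \ref{koszul} with coefficients in $\A/\I_\Lag$ gives $\om\in\A^{(1,k-1)}$ such that
\begin{equation}\label{defE}
\E:=\delta\Lag+d\om\approx0\,.
\end{equation}
As in \cite{CS}, the \emph{Hamiltonian multiform} and the \emph{symplectic multiform} are
\[
\Ham=-\Lag+\kappa\om\,,\qquad \Omega=\delta\om\,.
\]
We also introduce the Noether currents
\[
J_\mu=\iota_\mu\om-\partial_\mu\lrcorner\Lag\in\A^{(0,k-1)}\,.
\]

\begin{prp}\label{currents}
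The currents satisfy
\begin{equation}\label{dJ}
dJ_\mu=\partial_\mu\lrcorner\, d\Lag-\iota_\mu\E\,,\qquad
\delta J_\mu=-\iota_\mu\Omega+d(\partial_\mu\lrcorner\om)+\partial_\mu\lrcorner\E\,.
\end{equation}
In particular, the closure relation holds if and only if every $J_\mu$ is closed on shell.
\end{prp}
\begin{proof}
By \eqref{cartan} and \eqref{defE}, we have $d\iota_\mu\om=\partial_\mu\Lag-\iota_\mu\E$ and $d(\partial_\mu\lrcorner\Lag)=\partial_\mu\Lag-\partial_\mu\lrcorner\,d\Lag$. This gives the first identity. Similarly,
\[
\delta J_\mu=\partial_\mu\om-\iota_\mu\Omega+\partial_\mu\lrcorner(\E-d\om)\,,
\]
and $\partial_\mu\om-\partial_\mu\lrcorner\,d\om=d(\partial_\mu\lrcorner\om)$.
\end{proof}

The second identity says that, on shell and up to a $d$-exact term, $J_\mu$ is a Hamiltonian form with vector field $-\widetilde\partial_\mu$. We therefore define the multi-time Poisson bracket of two currents by the formula used in \cite{CS} for Hamiltonian $1$-forms:
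\[
\cpb{J_\mu}{J_\nu}:=\iota_\nu\iota_\mu\Omega\,.
\]

\begin{thrm}[Bracket formula]\label{bracket}
Off shell,
\begin{equation}\label{offshell}
d\Ham=-2\,d\Lag+\kappa\E=\kappa^2\Omega-\kappa\E\,.
\end{equation}
Consequently,
\begin{equation}\label{onshell}
d\Ham\approx-2\,d\Lag\approx\kappa^2\Omega=2\sum_{\mu<\nu}dx^\mu\wedge dx^\nu\wedge\cpb{J_\mu}{J_\nu}\,.
\end{equation}
\end{thrm}
\begin{proof}
By \eqref{kappa}, $\kappa\delta\beta=d\beta$ for every horizontal form $\beta$. Hence
\[
d\Ham=-d\Lag+\kappa d\om=-d\Lag+\kappa(\E-\delta\Lag)=-2\,d\Lag+\kappa\E\,.
\]
Next, $\delta\Ham=-\delta\Lag+\kappa\Omega-d\om=\kappa\Omega-\E$. Applying $\kappa$ gives $d\Ham=\kappa^2\Omega-\kappa\E$. Finally $\kappa\E\approx0$, and $\kappa^2=\sum_{\mu,\nu}dx^\mu\wedge dx^\nu\wedge\iota_\nu\iota_\mu$.
\end{proof}

On a solution with connected domain, the coefficients of $d\Lag$ are constant, because all their partial derivatives vanish. For the same reason they do not change along a smooth family of solutions. This is known, see \cite[Proposition A.2]{V}. Formula \eqref{onshell} restricts the possible constants.

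\begin{crll}\label{onephase}
If a solution is invariant under translations along $v_1,\dots,v_k$, then $d\Lag(v_0,v_1,\dots,v_k)=0$ on it for every $v_0$. In particular, closure holds on every solution that depends on a single linear combination of the $x^\mu$, and on all its deformations through solutions.
\end{crll}
\begin{proof}
The form $\kappa^2\Omega$ is a sum of terms
\begin{equation}\label{twofactors}
f\,du^\alpha_I\wedge du^\beta_{I'}\wedge dx^{\mu_1}\wedge\dots\wedge dx^{\mu_{k-1}}\,.
\end{equation}
Such a term vanishes when all but one of its arguments are annihilated by both $du_I^\alpha$ and $du_{I'}^\beta$. For the last statement, choose a basis of $\R^n$ in which all but one of the vectors leave the solution invariant.
\end{proof}

\section{Closure and involution for evolutionary hierarchies}\label{evolution}

\subsection{Hamiltonian hierarchies}

We now split the independent variables into space variables $x^1,\dots,x^s$ and times $t^1,\dots,t^r$, with $s\ge1$ and $r\ge2$. We write $\partial_a$ and $D_i$ for the corresponding total derivatives, $d=d_x+d_t$, and $V=dx^1\wedge\dots\wedge dx^s$. The symbol $\equiv$ means equality modulo space divergences $\sum_a\partial_a(\cdot)$.

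Let $\B\subset\A$ be the algebra of functions of $u$ and its space derivatives $u_I$, and let $\B^{(p,q)}$ be the forms built from $\B$, these $\delta u_I$, and the $dx^a$, $dt^i$. A \emph{hierarchy} is a system
\begin{equation}\label{hier}
u_{t^i}=K_i\,,\qquad K_i\in\B^N\,,\quad i=1,\dots,r,
\end{equation}
whose derivations $X_i=\sum_{\alpha,I}(\partial^IK^\alpha_i)\,\partial/\partial u^\alpha_I$ commute. Elimination of time derivatives defines a projection $\rho:\A\to\B$ with $\rho D_i=X_i\rho$. It extends to forms and commutes with $\delta$. It also commutes with $d$, if on $\B$ we put $d_t=\sum_i dt^i\wedge X_i$.

For each multi-index $J$ containing a time derivative, let $e_J=u_J-\rho(u_J)$. In particular $e_i=u_{t^i}-K_i$. The $u_I$ and $e_J$ are global coordinates on the jet space. By Hadamard's lemma the $e_J$ generate $\I=\ker\rho$, which is also the differential ideal generated by the $e_i$. We have a splitting compatible with the $\partial_a$,
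\begin{equation}\label{split}
\A/\I^2=\B\oplus\I/\I^2\,,\qquad \I/\I^2=\bigoplus_{\alpha,J}\B\,e^\alpha_J\,,\qquad \partial_ae_J=e_{J+a}\,.
\end{equation}
For $P\in\A^N$ and $\beta\in\B^{(p,0)}$, we write $\beta(P,\cdot)$ for the contraction that sends $\delta u_I$ to $\partial^IP$.

\begin{lmm}\label{exact}
\begin{enumerate}
\item[(i)] Let $\beta\in\B^{(p,0)}$ with $\delta\beta\equiv0$. Then $\beta\equiv\delta\gamma$ for some $\gamma$ if $p\ge1$, and $\beta\equiv$ constant if $p=0$.
\item[(ii)] A $d_x$-closed horizontal form of degree less than $s$ in the $dx^a$, with coefficients in $\B$ or in $\A/\I^2$, is the sum of a $d_x$-exact form and a constant form.
\item[(iii)] With coefficients in $\B$ or in $\A/\I^2$, no nonzero constant form is $d_x$-exact.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $S_\lambda$ be the pullback by $u\mapsto\lambda u$, and let $T\beta=\int_0^1S_\lambda(\beta(u,\cdot))\,d\lambda/\lambda$. Then $T\delta+\delta T=1-S_0$, and $T$ commutes with the $\partial_a$. This proves (i).

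For (ii) with coefficients in $\B$, let $d_x\beta=0$. Lemma \ref{koszul} gives $\delta\beta=d_x\gamma$, so $\beta-S_0\beta=-d_xT\gamma$. On the summand $\I/\I^2$ of \eqref{split}, Lemma \ref{koszul} applies directly.

For (iii), apply $\rho$ and note that $\partial_af$ vanishes at the zero jet for every $f\in\B$.
\end{proof}

\begin{dfn}
A \emph{symplectic structure} of the hierarchy is the class, modulo divergences, of a form $\omega=\delta\theta$ with $\theta=\sum_\alpha\theta_\alpha\delta u^\alpha\in\B^{(1,0)}$, for which there are \emph{Hamiltonians} $h_i\in\B$ with
\begin{equation}\label{ham}
\omega(K_i,\cdot)\equiv-\delta h_i\,,\qquad i=1,\dots,r.
\end{equation}
No nondegeneracy is assumed.
\end{dfn}

By Lemma \ref{exact}(i), these are exactly the classes with $\delta\omega\equiv0$ and $X_i\omega\equiv0$. The Poisson bracket of two Hamiltonians is the class of $X_ih_j\equiv\omega(K_i,K_j)$. Since the flows commute, $\delta X_ih_j\equiv-(X_i\omega)(K_j,\cdot)\equiv0$. By Lemma \ref{exact}, there is therefore a unique constant $\{h_i,h_j\}$ with
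\begin{equation}\label{pb}
X_ih_j\equiv\omega(K_i,K_j)\equiv\{h_i,h_j\}\,.
\end{equation}

\subsection{Inverting the Legendre transform}

\begin{dfn}
A form $\Lag\in\A^{(0,s+1)}$ is \emph{pluri-Lagrangian for the hierarchy} if $\I_\Lag\subset\I$. It is \emph{trivial} if it is the sum of a $d$-exact form, a constant form, and a form with coefficients in $\I^2$. Two forms are \emph{equivalent} if their difference is trivial.
\end{dfn}

Expanding the coefficients of $d\Lag$ in the $e_J$, we see that $\I_\Lag\subset\I$ holds if and only if
\begin{equation}\label{anomaly}
d\Lag=c\pmod{\I^2}
\end{equation}
for a constant $(s+2)$-form $c$. We call $c$ the \emph{anomaly}. Equivalent forms have the same anomaly, and closure on the hierarchy means $c=0$. We decompose by the number of time differentials:
\[
\Lag=\Lag_1+\dots+\Lag_{s+1}\,,\qquad \Lag_1=\sum_iL_i\,dt^i\wedge V\,,\qquad c=c_2+\dots+c_{s+2}\,.
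\]

In this section we allow any $\om$ for which $\E$ has coefficients in $\I$. The identities \eqref{dJ} and \eqref{offshell} are unaffected. Let $\vartheta\wedge V$ be the part of $\om$ without time differentials, and set $\omega_\Lag=\rho(\delta\vartheta)$. By Lemma \ref{koszul}, $\om$ is unique up to $d$-exact forms and forms with coefficients in $\I$. So $\vartheta$ is determined up to divergences and forms with coefficients in $\I$, and the class of $\omega_\Lag$ is well defined. Adding $d\beta$ to $\Lag$ adds $\delta\beta$ to $\om$, and the other trivial terms leave $\om$ unchanged. Hence the class of $\omega_\Lag$ depends only on the equivalence class of $\Lag$.

\begin{prp}[Normal form]\label{normal}
Every pluri-Lagrangian form for the hierarchy is equivalent to one with
\begin{equation}\label{Li}
L_i=\theta(u_{t^i})-h_i\,,
\end{equation}
where $\omega=\delta\theta$ and the $h_i$ satisfy \eqref{ham}. Conversely, for any pluri-Lagrangian form of this shape one can take $\vartheta=\theta$, so that $\omega_\Lag\equiv\omega$.
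\end{prp}
\begin{proof}
The coefficient of $dt^i\wedge V$ in $\E$ gives
\begin{equation}\label{firstvar}
\delta L_i\equiv D_i\vartheta\pmod\I\,.
\end{equation}
Modulo $\I$, write $\vartheta=\vartheta'+\sum\beta_J\,\delta e_J$ with $\vartheta'\in\B^{(1,0)}$ and $\beta_J\in\B$. Subtracting $d(\sum\beta_Je_J\,V)$ from $\Lag$ removes the second term. After integration by parts we may assume $\vartheta=\theta=\sum\theta_\alpha\delta u^\alpha\in\B^{(1,0)}$. Put $\omega=\delta\theta$. By \eqref{cartan},
\begin{equation}\label{Dtheta}
D_i\theta=\delta\big(\theta(u_{t^i})\big)+\omega(u_{t^i},\cdot)\,.
\end{equation}
Write $L_i-\theta(u_{t^i})=-h_i+\ell_i$ with $h_i\in\B$ and $\ell_i\in\I$. Then \eqref{firstvar} becomes
\[
-\delta h_i+\delta\ell_i\equiv\omega(K_i,\cdot)\pmod\I\,.
\]
Modulo $\I$, the vertical $1$-forms are the direct sum of $\B^{(1,0)}$ and the span of the $\delta e_J$. This splitting is compatible with the $\partial_a$, and $\delta$ identifies $\I/\I^2$ with the second summand. The first component of our relation is \eqref{ham}. The second says that $\ell_i$ is a divergence modulo $\I^2$, so it can be removed by a trivial form.

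Conversely, \eqref{Li}, \eqref{ham} and \eqref{Dtheta} give $\delta L_i\equiv D_i\theta$ modulo $\I$. By \eqref{firstvar}, $\gamma=\vartheta-\theta$ satisfies $D_1\gamma\equiv0$ modulo $\I$. Integrating by parts, we may assume that $\gamma$ involves only $\delta u$ and its pure time derivatives. The same then holds for $D_1\gamma$. A form of this type is a divergence modulo $\I$ only if it is zero modulo $\I$. The terms of $D_1\gamma$ with the most time derivatives now show that $\gamma=0$ modulo $\I$.
\end{proof}

\begin{thrm}\label{inverse}
The map $\Lag\mapsto\omega_\Lag$ is a linear bijection from the equivalence classes of pluri-Lagrangian forms for the hierarchy onto its symplectic structures. Given $\theta$ and $h_i$ satisfying \eqref{ham}, the corresponding class contains a form that satisfies \eqref{Li} and whose multiform Euler--Lagrange equations are exactly \eqref{hier}, that is, $\I_\Lag=\I$. Moreover
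\begin{equation}\label{c2}
c_2=-\sum_{i<j}\{h_i,h_j\}\,dt^i\wedge dt^j\wedge V\,.
\end{equation}
\end{thrm}
\begin{proof}
By Proposition \ref{normal}, $\omega_\Lag$ is a symplectic structure of the hierarchy.

\emph{Existence.} Define $\Lag_1$ by \eqref{Li}. We have $D_i\theta(u_{t^j})-D_j\theta(u_{t^i})=\omega(u_{t^i},u_{t^j})$, and \eqref{ham} gives $D_ih_j\equiv\omega(u_{t^i},K_j)$. Therefore
\begin{equation}\label{firststep}
\begin{split}
D_iL_j-D_jL_i&\equiv\omega(u_{t^i},u_{t^j})-\omega(u_{t^i},K_j)-\omega(K_i,u_{t^j})\\
&=\omega(e_i,e_j)-\omega(K_i,K_j)\,.
\end{split}
\end{equation}
Now work with coefficients in $\A/\I^2$. By \eqref{firststep} and \eqref{pb}, there is $\Lag_2$ with $d_t\Lag_1+d_x\Lag_2=c_2$, where $c_2$ is given by \eqref{c2}.

Suppose that $d_t\Lag_{m-1}+d_x\Lag_m=c_m$ is constant, with $2\le m\le s+1$. Applying $d_t$ shows that $d_t\Lag_m$ is $d_x$-closed. Its degree in the $dx^a$ is $s+1-m<s$. Lemma \ref{exact}(ii) gives $d_t\Lag_m+d_x\Lag_{m+1}=c_{m+1}$ with $c_{m+1}$ constant, where $\Lag_{s+2}=0$. The sum of the $\Lag_m$ satisfies \eqref{anomaly}, and $\omega_\Lag\equiv\omega$ by Proposition \ref{normal}.

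\emph{Uniqueness.} Let $\Lag$ be in normal form with $\omega\equiv0$. By Lemma \ref{exact}(i), $\theta\equiv\delta f$ for some $f\in\B$, and each $h_i$ is a constant plus a divergence. So $L_i\equiv D_if+\text{constant}$, and we can make $\Lag_1=0$ by subtracting a trivial form.

Suppose that $\Lag_1=\dots=\Lag_{m-1}=0$ modulo $\I^2$, with $m\ge2$. Then $d_x\Lag_m=c_m$ modulo $\I^2$. By Lemma \ref{exact}(iii), $c_m=0$. By (ii), $\Lag_m$ is $d_x\beta$ plus a constant form modulo $\I^2$. Subtracting $d\beta$ and this constant removes $\Lag_m$. By induction, $\Lag$ is trivial.

\emph{The equations.} Choose $M$ larger than the order of $d\Lag$, and add to $\Lag$ the trivial form
\[
g\,dt^1\wedge dt^2\wedge(\partial_1\lrcorner V)\,,\qquad g=\sum_{i,\alpha}e_i^\alpha\;\partial_1^MD_1e^\alpha_i\in\I^2\,.
\]
This leaves the $L_i$ unchanged and adds $\partial_1g$ to the coefficient of $dt^1\wedge dt^2\wedge V$ in $d\Lag$. The partial derivative of that coefficient with respect to the jet variable $\partial_1^{M+1}D_1D_iu^\alpha$ is $e_i^\alpha$. Hence $\I_\Lag=\I$.
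\end{proof}

In particular the anomaly depends only on the symplectic structure. It cannot be removed by a better choice of the coefficients of $\Lag_2,\dots,\Lag_{s+1}$. The theorem also shows that two different symplectic structures of one hierarchy always give inequivalent forms, as in the bi-Hamiltonian construction of \cite{VV}.

\subsection{Involution of higher order}

We next express the anomaly through the Hamiltonians and the flows alone.

\begin{dfn}\label{order}
Let $1\le m\le s+2$. The Hamiltonians are \emph{in involution to order $m$} if, for each $i$, there is a form
\[
F_i=h_iV+(\text{terms containing time differentials})\in\B^{(0,s)}
\]
such that every term of $dF_i$ contains at least $m$ time differentials.
\end{dfn}

Order $1$ is no condition. Order $2$ says that $X_jh_i\equiv0$, which is ordinary involution. Order $s+2$ says that $dF_i=0$, so that each $h_i$ is the density of a conservation law of the whole hierarchy. For $s=1$ the only order beyond $2$ is $3$. It asks that the fluxes defined by $X_jh_i=\partial_xF_{ij}$ satisfy
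\begin{equation}\label{flux}
X_lF_{ij}=X_jF_{il}\,.
\end{equation}

\begin{prp}\label{levels}
The Hamiltonians are in involution to order $m$ if and only if $c_l=0$ for all $l\le m$.
\end{prp}
\begin{proof}
Take $\Lag$ satisfying \eqref{Li}, with $\vartheta=\theta$. Let $G_i=\rho(J_{t^i})$. The coefficient of $V$ in $J_{t^i}$ is $\theta(u_{t^i})-L_i=h_i$, and \eqref{dJ} gives $dG_i=D_i\lrcorner\,c$. If $c_l=0$ for $l\le m$, we can take $F_i=G_i$.

Conversely, let $F_i$ be as in Definition \ref{order}, and put $G=G_i-F_i$. Then $dG=D_i\lrcorner\,c$ up to terms with at least $m$ time differentials, and every term of $G$ contains a time differential.

Suppose that every term of $G$ contains at least $l$ time differentials, with $1\le l<m$, and let $G^{(l)}$ be the part with exactly $l$. Then $d_xG^{(l)}=D_i\lrcorner\,c_{l+1}$. Both sides vanish by Lemma \ref{exact}(iii). By (ii), $G^{(l)}$ is $d_x\beta$ plus a constant form. Subtracting $d\beta$ and this constant removes $G^{(l)}$ without changing $dG$. By induction, $D_i\lrcorner\,c_{l+1}=0$ for all $i$ and all $l<m$. Hence $c_2=\dots=c_m=0$.
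\end{proof}

\subsection{The role of the number of fields}

We now show that a nonzero anomaly is already visible at an order not exceeding $N$. The idea is to apply the argument of Corollary \ref{onephase} to formal solutions that are constant along slightly tilted space directions.

Fix $0\le j\le\min(s,r)$. Let $R=\R[[\varepsilon_1,\dots,\varepsilon_j]]$, with maximal ideal $\mathfrak m$ and fraction field $\F$. Define commuting derivations
\[
Y_b=\partial_b-\varepsilon_bX_b\quad(1\le b\le j)\,,\qquad Y_b=\partial_b\quad(j<b\le s)\,.
\]
A \emph{formal point} $\phi$ is a choice of values $\phi(u_I^\alpha)\in\mathfrak m$. Substitution into Taylor series at the zero jet extends it to a homomorphism $\phi:\B[\varepsilon]\to R$. We identify a vector of $\F^{n}$ with the corresponding combination of the derivations $\partial_a$ and $X_i$, and extend $\phi$ linearly over $\F$.

\begin{lmm}\label{tilt}
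There is a unique formal point $\phi_j$ with $\phi_j(Y^Iu)=0$ for all $I$. For $j\ge1$ it reduces to $\phi_{j-1}$ at $\varepsilon_j=0$. The subspace
\[
\mathfrak s=\{v\in\F^n:\ \phi_j(vu)=0\}
\]
contains $Y_1,\dots,Y_s$. The anomaly $c$ vanishes whenever all but one of its arguments lie in $\mathfrak s$.
\end{lmm}
\begin{proof}
We have $Y^Iu=u_I-\sum_b\varepsilon_bg_{I,b}$ with $g_{I,b}\in\B[\varepsilon]^N$. The equations for $\phi$ therefore read
\[
\phi(u_I)=\sum_b\varepsilon_b\,\phi(g_{I,b})\,.
\]
If two formal points agree modulo $\mathfrak m^p$, their right-hand sides agree modulo $\mathfrak m^{p+1}$. So iteration converges to a unique solution. The statement about $\varepsilon_j=0$ follows from uniqueness. Write $\phi=\phi_j$.

We claim that if $w\in R^n$ satisfies $\phi(wY^Iu)=0$ for all $I$, then $\phi(wf)=0$ for all $f$. Let $\mathfrak a\subset R$ be the ideal generated by all the $\phi(wu_I^\alpha)$. By the chain rule it contains every $\phi(wf)$. The hypothesis gives $\phi(wu_I)=\sum_b\varepsilon_b\phi(wg_{I,b})$. Hence $\mathfrak a\subset\mathfrak m\mathfrak a$, and so $\mathfrak a\subset\bigcap_p\mathfrak m^p=0$. This proves the claim.

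The claim applies to $w=Y_b$, so $\phi\circ Y_b=0$ and $Y_b\in\mathfrak s$. Now let $v\in\mathfrak s$, and clear denominators so that $v\in R^n$. Then $\phi(vY^Iu)=\phi(Y^Ivu)$. This vanishes for $I\neq0$ because $\phi\circ Y_b=0$, and for $I=0$ because $v\in\mathfrak s$. By the claim, $\phi(vf)=0$ for all $f$.

Finally, \eqref{offshell} gives $c=-\frac12\rho(\kappa^2\Omega)$. By \eqref{twofactors}, $c$ is a sum of terms each containing a factor $df\wedge df'$ with $f,f'\in\B$. Apply $\phi$, which fixes the constant form $c$. The covectors $\phi(df)$ and $\phi(df')$ both annihilate $\mathfrak s$, and the last statement follows.
\end{proof}

\begin{prp}\label{bound}
If $c\ne0$ and $m$ is the least index with $c_m\neq0$, then $m\le N$.
\end{prp}
\begin{proof}
After renumbering the space variables and the times, we may assume that
\begin{equation}\label{nonzero}
c(\partial_{m-1},\dots,\partial_s,X_1,\dots,X_m)\ne0\,.
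\end{equation}
The list $\partial_{m-1},\dots,\partial_s$ is empty if $m=s+2$. Let $0\le j\le m-2$.

\emph{Claim.} If $\phi_j(K_1),\dots,\phi_j(K_j)$ are linearly independent in $\F^N$, then $\phi_j(K_1),\dots,\phi_j(K_m)$ span a space of dimension at least $j+2$.

Suppose that this dimension is at most $j+1$. Let $U$ be the span of $X_1,\dots,X_m$ in $\F^n$. Then $U\cap\mathfrak s$ has dimension at least $m-j-1$, and it meets the span of $X_1,\dots,X_j$ only in zero. So $U$ has a basis
\[
X_1,\dots,X_j,\ Z_1,\dots,Z_{m-j-1},\ W\qquad\text{with all }Z_l\in\mathfrak s\,.
\]
Since $j\le m-2$, the vectors $\partial_{m-1},\dots,\partial_s$ are among the $Y_b$. Lemma \ref{tilt} gives
\[
c(\partial_{m-1},\dots,\partial_s,Y_1,\dots,Y_j,Z_1,\dots,Z_{m-j-1},W)=0\,.
\]
Expand $Y_b=\partial_b-\varepsilon_bX_b$ for $b\le j$. A term containing one of these $\partial_b$ has fewer than $m$ time arguments, so it vanishes by the minimality of $m$. What remains is
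\[
(-1)^j\varepsilon_1\cdots\varepsilon_j\;c(\partial_{m-1},\dots,\partial_s,X_1,\dots,X_j,Z_1,\dots,Z_{m-j-1},W)\,.
\]
This is a nonzero multiple of \eqref{nonzero}, a contradiction. The claim is proved.

The hypothesis of the claim is empty for $j=0$. Suppose that it holds for some $j<m-2$. By the claim, we can reorder the times $t^{j+1},\dots,t^m$ so that $\phi_j(K_1),\dots,\phi_j(K_{j+1})$ are independent. This changes neither $\phi_j$ nor the validity of \eqref{nonzero}. Then $\phi_{j+1}(K_1),\dots,\phi_{j+1}(K_{j+1})$ are independent, because one of their maximal minors is nonzero at $\varepsilon_{j+1}=0$. So the hypothesis holds for $j+1$. For $j=m-2$, the claim gives a subspace of $\F^N$ of dimension at least $m$.
\end{proof}

\begin{thrm}[Closure and involution]\label{main}
Consider a hierarchy \eqref{hier} with $N$ fields in $s$ space dimensions, with a symplectic structure $\omega$ and Hamiltonians $h_i$. The following are equivalent.
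\begin{enumerate}
\item[(a)] There is a Lagrangian multiform with symplectic structure $\omega$ whose multiform Euler--Lagrange equations are exactly \eqref{hier}.
\item[(b)] Every pluri-Lagrangian form for the hierarchy with symplectic structure $\omega$ satisfies $d\Lag=0$ and $d\Ham=0$ on \eqref{hier}.
\item[(c)] Every $h_i$ is the density of a conservation law of the whole hierarchy.
\item[(d)] The Hamiltonians are in involution to order $\min(N,s+2)$.
\end{enumerate}
For every $N\ge2$ and $s\ge1$, the order in (d) cannot be lowered.
\end{thrm}
\begin{proof}
By Theorem \ref{inverse}, all pluri-Lagrangian forms with structure $\omega$ have the same anomaly $c$, and one of them has $\I_\Lag=\I$. By \eqref{offshell}, $\rho(d\Ham)=-2c$. So (a) and (b) are each equivalent to $c=0$. So is (c), by Proposition \ref{levels} with $m=s+2$. By the same proposition, (d) means that $c_m=0$ for all $m\le\min(N,s+2)$. By Proposition \ref{bound}, this also is equivalent to $c=0$. The last statement follows from Proposition \ref{sharp} below, with $m=\min(N,s+2)$.
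\end{proof}

\begin{crll}
The following hold in every space dimension $s\ge1$.
\begin{itemize}
\item For $N=1$, every pluri-Lagrangian form for a hierarchy satisfies the closure relation on it.
\item For $N=2$, closure is equivalent to involution of the Hamiltonians, and both can fail.
\item For $N\ge3$, closure implies involution, but involution does not imply closure.
\end{itemize}
\end{crll}
\begin{proof}
Use Proposition \ref{normal} and Theorem \ref{main}, and take $m=2$ or $m=3$ in Proposition \ref{sharp}.
\end{proof}

\section{Example: Wess--Zumino hierarchies}\label{WZ}

\subsection{An anomaly of any admissible order}

\begin{prp}\label{sharp}
Let $2\le m\le\min(N,s+2)$. There is a hierarchy with $N$ fields in $s$ space dimensions, and a polynomial pluri-Lagrangian form for it with $\I_\Lag=\I$, whose anomaly is $c=c_m\ne0$. Its Hamiltonians are in involution to order $m-1$ but not to order $m$.
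\end{prp}
\begin{proof}
Take $r=m$ and the commuting flows $u^\alpha_{t^i}=\delta^\alpha_i$. Put $\eta^\alpha=du^\alpha-\sum_i\delta^\alpha_i\,dt^i$ and $\nu=dx^{m-1}\wedge\dots\wedge dx^s$, with $\nu=1$ if $m=s+2$. Omitting wedge signs, define
\begin{equation}\label{WZlag}
\Lag=\sum_{\alpha=1}^mu^\alpha\,dt^1\cdots dt^{\alpha-1}\,\eta^{\alpha+1}\cdots\eta^m\,\nu+\sum_{\alpha=1}^N(\partial_1u^\alpha)\,\eta^\alpha\,V\,.
\end{equation}
Write $\eta^\alpha=d_xu^\alpha+E^\alpha$, where $E^\alpha=\sum_ie_i^\alpha dt^i$. For $\alpha\le m$ we have $du^\alpha=\eta^\alpha+dt^\alpha$, so the differential of the first sum telescopes. We obtain
\[
d\Lag=(-1)^{m+1}dt^1\cdots dt^m\,\nu+\eta^1\cdots\eta^m\,\nu+\sum_{\alpha=1}^N(\partial_1E^\alpha)\,E^\alpha\,V\,.
\]
In the expansion of $\eta^1\cdots\eta^m\nu$, a term with at most one factor $E^\alpha$ contains at least $(m-1)+(s+2-m)=s+1$ space differentials, so it is zero. Hence \eqref{anomaly} holds with
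\[
c=(-1)^{m+1}dt^1\cdots dt^m\,\nu\,.
\]
For $i\ne j$, the partial derivative of the coefficient of $dt^i\,dt^j\,V$ in $d\Lag$ with respect to $\partial_1D_iu^\alpha$ is $e_j^\alpha$. So $\I_\Lag=\I$. The last statement follows from Proposition \ref{levels}.
\end{proof}

\subsection{Three fields in $1+1$ dimensions and vortex filaments}

For $s=1$ and $m=N=3$, the form \eqref{WZlag} is a $2$-form in the setting of \cite{CS}. Its coefficients $L_i$ are of the form \eqref{Li}, with
\begin{gather*}
\theta=u^1(u_x^3\,\delta u^2-u_x^2\,\delta u^3)+\sum_\alpha u_x^\alpha\,\delta u^\alpha\,,\\
h_1=u^1_x-u^2u^3_x\,,\qquad h_2=u_x^2+u^1u_x^3\,,\qquad h_3=u_x^3-u^1u_x^2\,.
\end{gather*}
Here $X_j$ acts on the $h_i$ as $\partial/\partial u^j$. Every $X_jh_i$ is a total $x$-derivative, so the Hamiltonians are in involution. But the fluxes of $h_1$ are $F_{12}=-u^3$ and $F_{13}=0$, up to constants, and
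\[
X_3F_{12}-X_2F_{13}=-1\,.
\]
Thus \eqref{flux} fails. On shell, $d\Ham=-2\,dt^1\wedge dt^2\wedge dt^3$.

If we drop the second sum in \eqref{WZlag}, the anomaly is unchanged and the symplectic structure becomes $\omega(P,Q)\equiv\det(u_x,P,Q)$. This is the Marsden--Weinstein form on space curves \cite{MW}, and the three flows are the translations of $\R^3$. So these translations have no Lagrangian multiform with this structure. The vortex filament hierarchy is Hamiltonian for the same form and commutes with translations \cite{LP}. The flux computation is local and does not involve the other flows. Hence \eqref{flux} also fails for the vortex filament hierarchy, once the three translations are included in it.

\subsection{Canonical brackets}

The obstruction also occurs for a constant, invertible symplectic structure. Take $s=1$, fields $q_1,q_2,p_1,p_2$, and
\[
\theta=p_1\delta q_1+p_2\delta q_2\,,\qquad h_1=p_1\,,\qquad h_2=p_2\,,\qquad h_3=q_1\,\partial_xq_2\,.
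\]
The nonzero components of the flows are $X_1q_1=1$, $X_2q_2=1$, $X_3p_1=-\partial_xq_2$ and $X_3p_2=\partial_xq_1$. The flows commute, and the Hamiltonians are in involution. The fluxes of $h_3$ are $F_{31}=q_2$ and $F_{32}=0$, so $X_2F_{31}-X_1F_{32}=1$. By Theorem \ref{main}, there is no Lagrangian multiform with this symplectic structure.

\section{Example: a singular scalar hierarchy}\label{singular}

The proof of Proposition \ref{bound} uses Taylor expansions at a constant field. Some hypothesis of this kind is necessary. Let $N=s=1$, write $v=u_x$, and work on the set $v_x\neq0$. Take
\[
\theta=\tfrac12v^2\,\delta u\,,\qquad K_1=1\,,\qquad K_2=\frac{2vv_{xx}}{v_x^3}-\frac5{v_x}\,.
\]
The flows commute, because $K_2$ does not depend on $u$ itself. Integration by parts gives $\omega(K,\cdot)\equiv(2v\,\partial_xK+v_xK)\,\delta u$, and
\[
2v\,\partial_xK_2+v_xK_2=3+\partial_x\Big(\frac{4v^2v_{xx}}{v_x^3}-\frac{8v}{v_x}\Big)\,.
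\]
So \eqref{ham} holds with $h_1=\frac12v^2$ and $h_2=-3u-2v^2/v_x$. Here $\omega(K_1,K_2)\equiv X_1h_2=-3$. By \eqref{firststep}, we can choose $\Lag_2$ so that
\[
d\Lag=\big(3+\omega(e_1,e_2)\big)\,dt^1\wedge dt^2\wedge dx\,.
\]
This scalar pluri-Lagrangian form is not closed on the hierarchy.

\section{Example: sine-Gordon hierarchy}\label{sG}

The results of Section \ref{general} do not require evolutionary equations. For the system $u_{12}=\sin u$, $u_3=\frac12u_1^3+u_{111}$, the data in \cite[Section 4]{CS} include
\begin{gather*}
L_{12}=\tfrac12u_1u_2-\cos u\,,\qquad L_{13}=\tfrac12u_1u_3+\tfrac12u_{11}^2-\tfrac18u_1^4\,,\\
\om=-\tfrac12u_1\,\delta u\wedge dx^1+\tfrac12u_2\,\delta u\wedge dx^2+\Big(u_{11}\,\delta u_1-\big(\tfrac12u_{111}+\tfrac14u_1^3\big)\delta u\Big)\wedge dx^3\,.
\end{gather*}
Eliminating $u_3$ from $J_1=\iota_1\om-L_{12}\,dx^2-L_{13}\,dx^3$, we find
\[
-J_1\approx\tfrac12u_1^2\,dx^1-\cos u\,dx^2+\big(\tfrac38u_1^4+u_1u_{111}-\tfrac12u_{11}^2\big)\,dx^3\,.
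\]
This is the conservation law that was found separately in \cite{CS}, where it fell outside the class of Hamiltonian forms. By Proposition \ref{currents}, $J_1$ is Hamiltonian on shell up to a $d$-exact term, and its conservation is precisely the closure relation $\partial_1\lrcorner\,d\Lag\approx0$.

\begin{thebibliography}{99}
\bibitem{LN} S.~Lobb and F.~Nijhoff, ``Lagrangian multiforms and multidimensional consistency,'' \emph{J. Phys. A} 42 (2009) 454013.
\bibitem{SV} Yu.~B.~Suris and M.~Vermeeren, ``On the Lagrangian structure of integrable hierarchies,'' arXiv:1510.03724.
\bibitem{SNC} D.~Sleigh, F.~Nijhoff and V.~Caudrelier, ``Variational symmetries and Lagrangian multiforms,'' arXiv:1906.05084.
\bibitem{CS} V.~Caudrelier and M.~Stoppato, ``Hamiltonian multiform description of an integrable hierarchy,'' arXiv:2004.01164.
\bibitem{Su} Yu.~B.~Suris, ``Variational formulation of commuting Hamiltonian flows: multi-time Lagrangian 1-forms,'' arXiv:1212.3314.
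\bibitem{CDS} V.~Caudrelier, M.~Dell'Atti and A.~A.~Singh, ``Lagrangian multiforms on coadjoint orbits for finite-dimensional integrable systems,'' arXiv:2307.07339.
\bibitem{V} M.~Vermeeren, ``Hamiltonian structures for integrable hierarchies of Lagrangian PDEs,'' \emph{Open Commun. Nonlinear Math. Phys.} 1 (2021) 94--127, arXiv:2003.05399.
\bibitem{PV} M.~Petrera and M.~Vermeeren, ``Variational symmetries and pluri-Lagrangian structures for integrable hierarchies of PDEs,'' arXiv:1906.04535.
\bibitem{Y} S.~Yanagida, ``Cohomology and quantization of Lagrangian multiforms for the KdV hierarchy,'' arXiv:2612.05987.
\bibitem{VV} P.~Vergallo and M.~Vermeeren, ``Duality of Hamiltonian and Lagrangian formulations for integrable systems,'' arXiv:2604.19655.
\bibitem{Dr} K.~Druzhkov, ``Lagrangian formalism and the intrinsic geometry of PDEs,'' arXiv:2211.15179.
\bibitem{CFRZ} M.~Callies, Y.~Fr\'egier, C.~L.~Rogers and M.~Zambon, ``Homotopy moment maps,'' arXiv:1304.2051.
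\bibitem{FS} J.~M.~Figueroa-O'Farrill and S.~Stanciu, ``Gauged Wess--Zumino terms and equivariant cohomology,'' arXiv:hep-th/9407196.
\bibitem{Di} L.~A.~Dickey, \emph{Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.
\bibitem{MW} J.~Marsden and A.~Weinstein, ``Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids,'' \emph{Physica D} 7 (1983) 305--323.
\bibitem{LP} J.~Langer and R.~Perline, ``Poisson geometry of the filament equation,'' \emph{J. Nonlinear Sci.} 1 (1991) 71--93.
\end{thebibliography}

\end{document}
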